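\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Xa}{X^{\rm aff}}
\newcommand{\Xg}{X_{\rm gal}}
\newcommand{\Xga}{X_{\rm gal}^{\rm aff}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Liedtke's functor and Galois closures]{Liedtke's functor and the Galois closures of all smooth projective surfaces}
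\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liedtke asked whether his group $\tilde K(\pi_1(\Xa),n)$ is the fundamental group of the affine Galois closure of a generic projection of degree $n$ from a sufficiently ample embedding of a surface $X$. We prove that it is, and that no ampleness hypothesis is needed: the formula holds for every smooth surface of degree $n\geq 3$ in projective space, with the Veronese surface as the only exception. We also determine the fundamental group of the projective Galois closure and show that it is a homotopy invariant of the polarised surface.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A generic linear projection turns a smooth complex surface $X\subseteq\PP^N$ of degree $n$ into an $n$-sheeted cover of the plane. The Galois closure $\Xg$ of this cover is again a smooth surface, and since the work of Moishezon and Teicher \cite{MT87} its fundamental group has been studied as a possible source of new invariants of $X$. Let $\Xa$ and $\Xga$ be the preimages of the complement of a generic line. For sufficiently ample embeddings with $n\geq5$, Liedtke \cite{Lie10} constructed an epimorphism from $\pi_1(\Xga)$ onto a group $\tilde K(\pi_1(\Xa),n)$ that is defined by group theory alone. The main question left open in his paper is whether the kernel $C^{\rm aff}$ is always trivial. This epimorphism is also the geometric motivation for the analysis of $\tilde K$ by Liedtke \cite{Lie08} and by Dietrich and Moravec \cite{DM}. The published computations of $\pi_1(\Xg)$ rely on explicit degenerations and treat one family of surfaces at a time, see for example \cite{MT87,MT92,MRT,ATV,AGTX,MAG}.

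We answer Liedtke's question affirmatively, and we do so for all embeddings. Our main result, Theorem \ref{thm:main}, states that
\[\pi_1(\Xga)\cong\tilde K(\pi_1(\Xa),n)\]
for \emph{every} smooth surface of degree $n\geq3$ in projective space, unless $(X,\cO_X(1))$ is the Veronese surface $(\PP^2,\cO(2))$. This exception is known to be necessary \cite{Lie10}. Scrolls, surfaces in $\PP^4$, and embeddings by incomplete linear systems are all included.

Section \ref{sec:prelim} fixes the notation and lists the results we quote. In Section \ref{sec:explicit} we use the non-abelian exterior square to present $\tilde K(G,n)\rtimes\Sym_n$ by involutions. This reduces the problem to showing that a meridian of the branch curve is determined, modulo squares, by its image in a wreath product.

In Section \ref{sec:vary} we let the projection vary. For an arbitrary embedding the branch curve may become non-reduced in codimension one. We show that this is caused by hyperplanes tangent to $X$ along a plane curve, and that the resulting monodromy is trivial except for the Veronese surface. Section \ref{sec:relate} completes the proof by degenerating a secant line of $X$ to a tangent line.

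In Section \ref{sec:cons} we give an explicit formula for $\pi_1(\Xg)$. It shows that this group depends only on the oriented homotopy type of $X$ and the hyperplane class. For instance, if $X$ is simply connected and the hyperplane class has divisibility $d$, then $\pi_1(\Xg)\cong(\Z/d)^{n-2}$.

Some ingredients have precedents. For free groups and $n\geq5$, a presentation of the kind given in Section \ref{sec:explicit} is due to Liedtke \cite{Lie10} and to Rowen, Teicher, and Vishne \cite{RTV}; our calculation imitates the one for Steinberg symbols in \cite{Mil}. The family of all linear sections of codimension two was studied, with branch curves in view, by Shimada \cite{Shi}. Obtaining commutation relations from a neighbourhood of a divisor goes back to the work on Zariski's conjecture on nodal curves, see \cite{Nor}.

\section{Definitions and preliminary results}\label{sec:prelim}

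\noindent
Groups may be infinite. We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Varieties are defined over $\mathbb{C}$, and ``general'' means outside a proper Zariski closed subset. Throughout, $n\geq3$.

\subsection{Liedtke's constructions}
Let $K(G,n)$ be the group of all $(g_1,\ldots,g_n)\in G^n$ with $g_1\cdots g_n\in G'$. If $G=F/M$ with $F$ free, then
\[\tilde K(G,n)=K(F,n)/K(M,n)^{F^n},\]
where the denominator is the normal closure in $F^n$. This group does not depend on the presentation, carries an action of $\Sym_n$, and maps onto $K(G,n)$ with central kernel $H_2(G,\Z)$, see \cite{Lie08}.

\subsection{Non-abelian exterior square}\label{sec:wedge}
The group $G\wedge G$ is generated by symbols $g\wedge h$ subject to
\[gg'\wedge h=({}^gg'\wedge{}^gh)(g\wedge h),\quad g\wedge hh'=(g\wedge h)({}^hg\wedge{}^hh'),\quad g\wedge g=1.\]
We need the following facts from \cite{BL}. We have $h\wedge g=(g\wedge h)^{-1}$. The commutator map $G\wedge G\to G'$ has kernel $H_2(G,\Z)$, so it is bijective if $G$ is free. If $\kappa\in G$ is central and $\pi=G/\langle\kappa\rangle$, then $g\mapsto g\wedge\kappa$ is a homomorphism onto the kernel of $G\wedge G\to\pi\wedge\pi$.

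\subsection{Generic projections}\label{sec:proj}
Let $X\subseteq\PP^N$ be a smooth irreducible surface of degree $n$ that spans $\PP^N$, and let $V$ be the space of linear forms. A \emph{pencil} or \emph{net} is a subspace of $V$ of dimension $2$ or $3$. A net without base points on $X$ defines a finite map $f\colon X\to\PP^2$ of degree $n$. A point of local degree $2$ is a \emph{fold}; there $f$, and every map near $f$, has the local form $(u,y)\mapsto(u^2,y)$.

By a theorem of Ciliberto and Flamini \cite{CF}, for a general net the ramification curve is smooth and maps birationally onto the branch curve $B$, which is irreducible and has only nodes and cusps. Over a node there are two folds, and over a cusp there is one point of local degree $3$.

Let $\A^2$ be the complement of a general line, and put $G=\pi_1(\Xa)$. Let $W$ be the quotient of $\pi_1(\A^2\setminus B,p)$ by the squares of all meridians of $B$. The images of the meridians form a conjugacy class $\cM\subseteq W$. The monodromy $W\to\Sym_n$ is surjective, and its kernel is $\pi_1(\Xga)$, because $\Xg$ is smooth and ramified of order $2$ over $B$.

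We use the following known results.
\begin{enumerate}[(G1)]
\item (Zariski, van Kampen.) If a line meets $B\cap\A^2$ in $\deg B$ distinct points, then the standard meridians $a_i$ on this line generate $\pi_1(\A^2\setminus B)$, with defining relations of the form $wa_iw^{-1}=a_j$. The fundamental group of a hypersurface complement in affine space is generated by the loops in a general line. If a hypersurface in the product of a polydisc and a disc is finite over the polydisc, then the same holds with a general fibre in place of the line.
\item (Nori \cite[Lemma 1.5]{Nor}.) A smooth surjective morphism of smooth connected varieties with connected fibres induces a surjection of fundamental groups, whose kernel is the image of the fundamental group of a general fibre.
\item (Zak \cite[Chapter I]{Zak}.) A plane is tangent to $X$ at only finitely many points.
\item If $N\geq4$, then a general secant line meets $X$ in only two points, and a general tangent line meets $X$ only at its point of contact. These are the trisecant lemma and Kaji's theorem \cite{Kaj} for smooth non-planar curves, applied to a general hyperplane section.
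\end{enumerate}

\section{Explicit description}\label{sec:explicit}

\noindent
In this section $G$ is any group. For $g\in G$ let $g_{[i]}\in G^n$ have entry $g$ in position $i$ and trivial entries elsewhere. The conjugacy class of a transposition in $G\wr\Sym_n=G^n\rtimes\Sym_n$ is
\[\cR(G,n)=\{g_{[i]}g_{[j]}^{-1}(i\,j): g\in G,\ i\ne j\};\]
we call its elements \emph{reflections}. Define
\[E(G,n)=\langle\, t_r\ (r\in\cR(G,n))\mid t_r^2=1,\ t_rt_st_r=t_{rsr}\,\rangle.\]
The wreath product acts on $E(G,n)$ by ${}^wt_r=t_{wrw^{-1}}$. The map $\partial\colon t_r\mapsto r$ is a homomorphism, and conjugation by $e\in E(G,n)$ agrees with the action of $\partial e$. The elements $t_{ij}=t_{(i\,j)}$ generate a copy of $\Sym_n$. Hence $E(G,n)=E_0\rtimes\Sym_n$, where $E_0$ is generated by the elements
\[x_{ij}(g)={}^{g_{[i]}}t_{ij}\cdot t_{ij},\qquad\text{with}\quad\partial x_{ij}(g)=g_{[i]}g_{[j]}^{-1}.\]
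We abbreviate $x_j(g)=x_{1j}(g)$.

\begin{proposition}\label{prop:pres}
The following hold for every group $G$ and every $n\geq3$.
\begin{enumerate}[\rm a)]
\item There is a homomorphism $c\colon G\wedge G\to E_0$ with $c(g\wedge h)=[x_j(g),x_k(h)]$ for all distinct $j,k\geq2$. Its image is normal in $E_0$, with quotient $G^{n-1}$.
\item We have $E(G,n)\cong\tilde K(G,n)\rtimes\Sym_n$. If $G$ is free, then $\partial$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Put $c_{jk}(g,h)=[x_j(g),x_k(h)]$. Since $g_{[l]}$ fixes $x_k(h)$ for $l\ne1,k$, we have
\begin{equation}\label{eq:c}
c_{jk}(g,h)={}^{g_{[1]}}x_k(h)\cdot x_k(h)^{-1}=x_j(g)\cdot{}^{h_{[1]}}x_j(g)^{-1}.
\end{equation}
For each $l\geq2$, one of these two expressions shows that $v_{[l]}$ fixes $c_{jk}(g,h)$ for all $v\in G$. Thus $v_{[1]}$ acts on it as $(v,\ldots,v)$ does, namely by conjugating both arguments by $v$. With this, the two expressions in \eqref{eq:c} give the first two defining relations of $G\wedge G$. The definition of $x_k$ yields
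\begin{equation}\label{eq:x}
x_k(gh)={}^{g_{[1]}}x_k(h)\cdot x_k(g)=c_{jk}(g,h)\,x_k(h)\,x_k(g).
\end{equation}
The relation $t_rt_st_r=t_{rsr}$ with $s=(1\,k)$ gives $x_k(g)^2=x_k(g^2)$, and so $c_{jk}(g,g)=1$. Hence $c_{jk}$ is defined on $G\wedge G$. By \eqref{eq:c} it is unchanged if only one index is altered, and $c_{kj}(g,h)=c_{jk}(h,g)^{-1}=c_{jk}(g,h)$. So $c=c_{jk}$ does not depend on the indices. Its image is $G^n$-invariant, hence normal in $E_0$.

The elements $x_j(g)$ generate $E_0$, since $x_{j1}(g)=x_j(g^{-1})$ and, for $j,k\geq2$,
\[x_{jk}(g)=[x_j(g^{-1}),t_{jk}]=x_j(g^{-1})\,x_k(g^{-1})^{-1}.\]
Modulo the image of $c$, the maps $g\mapsto x_j(g^{-1})$ are commuting homomorphisms by \eqref{eq:x}. They define an epimorphism from $G^{n-1}$ onto the quotient, and the last $n-1$ components of $\partial$ give its inverse.

b) By a), the kernel of $\partial$ lies in the image of $c$, and $\partial c(g\wedge h)=[g,h]_{[1]}$. For a free group $F$ we have $F\wedge F\cong F'$, so $\partial$ identifies $E(F,n)$ with $K(F,n)\rtimes\Sym_n$. If $G=F/M$, then $E(G,n)$ is the quotient of $E(F,n)$ by the products $rr'$ of reflections with the same image in $\cR(G,n)$. These products are the $F^n$-conjugates of the elements $m_{[i]}m_{[j]}^{-1}$ with $m\in M$, and the latter generate $K(M,n)$.
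\end{proof}

\section{Varying the projection}\label{sec:vary}

\noindent
In this section we assume that $N\geq4$ and that $(X,\cO_X(1))\not\cong(\PP^2,\cO(2))$.

\subsection{A local system of groups}
Fix a general $s_0\in V$. We regard the elements of $V$ as affine functions on $\A^N=\{s_0\ne0\}$, and we have $\Xa=X\cap\A^N$. The curve $X_\infty=X\setminus\Xa$ is smooth and irreducible. Let $T\subseteq V^2$ be the open set of affine maps $\varphi\colon\A^N\to\A^2$ whose components have no common zero on $X_\infty$. Writing $\varphi=f-p$ with $f$ linear identifies $T$ with $\cL\times\A^2$, where $\cL$ is an open set of linear maps. Each $f\in\cL$ extends to a finite map $X\to\PP^2$. Its branch divisor $B_f$ has constant degree and does not contain the line at infinity. We decompose
\[T=U\sqcup\Delta\sqcup\Sigma\]
according to whether $\varphi$ has $n$, exactly $n-1$, or at most $n-2$ distinct zeros on $X$. The set $\Delta$ is a smooth hypersurface.

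Over a dense Zariski open subset $\cL_0\subseteq\cL$, the pairs $(\A^2,B_f)$ form a topologically locally trivial family of the kind described in Section \ref{sec:proj}. Their groups $W$ form a local system on $U\cap(\cL_0\times\A^2)$. Parallel transport preserves the set of meridians, and a loop with constant $f$ acts by conjugation. The fibres of $\Sigma\to\cL$ have dimension at most $1$ and are finite over $\cL_0$, so $\Sigma$ has codimension at least $2$.

Every point of $T$ has arbitrarily small neighbourhoods $\Omega=\Omega_1\times D_1\times D_2$, where $\Omega_1\subseteq\cL$ is a polydisc and $D_1\times D_2\subseteq\A^2$ is a bidisc in suitable coordinates, such that $\Omega\setminus U$ is finite over $\Omega_1\times D_1$. For general $f\in\Omega_1$, we call the image of $\pi_1((D_1\times D_2)\setminus B_f)$ in $W$ the \emph{local group}. By (G1) it is generated by the meridians in a general disc parallel to $D_2$. These discs form a connected family, so parallel transport within $\Omega$ carries local groups to local groups. The point is \emph{good} if, for some such $\Omega$, the local group maps injectively to $\Sym_n$. All points of $U\cup\Delta$ are good.

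\subsection{Non-reduced hyperplane sections}
We first locate the components of $\Sigma$ that a general projection does not see.

\begin{lemma}\label{lem:comp}
Let $Z$ be a component of $\Sigma$ of codimension $2$ in $T$ that does not dominate $\cL$. Then there is an irreducible cone $\cH\subseteq V$ of codimension at most $3$ with the following properties. For $0\ne h\in\cH$ the reduced curve underlying ${\rm div}(h)$ has degree at most $n-2$, and the components of a general $\varphi\in Z$ span a pencil $\langle h,s\rangle$ with $(h,s)$ general in $\cH\times V$.
\end{lemma}

\begin{proof}
The set $Z$ is the preimage of a component $Z'\subseteq\Gr(2,V)$, of codimension $2$, of the set of pencils with at most $n-2$ base points. By assumption, a general net contains no member of $Z'$.

Let $V'\subseteq V$ be a general subspace of dimension $4$. Restriction from $\Gr(2,V)$ to $\Gr(2,V')$ is injective on $H^4$. By Kleiman's transversality theorem, $Z'\cap\Gr(2,V')$ is therefore non-empty and of pure dimension $2$, and its general points are general in $Z'$. Its members are lines in the projective space $\Gr(3,V')\cong\PP^3$, and they do not cover that space. A surface with a two-dimensional family of lines is a plane. So each component of $Z'\cap\Gr(2,V')$ is dense in the set of pencils in $V'$ through some fixed $h$. As $V'$ has no base points, Bertini's theorem gives $\deg{\rm div}(h)_{\rm red}\leq n-2$.

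Thus a general member of $Z'$ meets some irreducible component $\cH$ of the cone of such forms. The pencils meeting $\cH$ form an irreducible family whose general member has at most $n-2$ base points, so this family is the closure of $Z'$. Its codimension is at least ${\rm codim}\,\cH-1$, which proves the bound.
\end{proof}

\begin{lemma}\label{lem:trope}
For general $h\in\cH$ we have ${\rm div}(h)=2C+R$, where $C$ is a smooth plane curve of degree $k\geq2$, the divisor $C+R$ is reduced, and $C\cap R\ne\emptyset$.
\end{lemma}

\begin{proof}
Write ${\rm div}(h)=\sum m_iC_i$ and put $C=\sum(m_i-1)C_i$, so that $k=\deg C\geq2$. Along an arc $h_t$ in $\cH$ through $h$, the components move holomorphically with constant multiplicities. Hence the derivative $\dot h$ vanishes on the scheme $C$. As $\cH$ has codimension at most $3$ and $C$ is not contained in a line, $C$ spans a plane $\Pi$. Moreover, the tangent space $T_h\cH$ consists of all forms vanishing on $\Pi$. At a singular point of the scheme $C$, the tangent plane of $X$ is $\Pi$. By (G3), the curve $C$ is reduced. Locally we can now write $h_t=u_t^2r_t$, where $u_t$ is an equation of the double part.

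Suppose $C$ has a singular point $x$. It moves with $t$, and differentiating $u_t(x(t))=0$ gives $\dot u(x)=0$. Since $u$ vanishes to second order at $x$, so does
\[\ddot h=2\dot u^2r+2u\ddot ur+4u\dot u\dot r+u^2\ddot r.\]
Thus $\ddot h$ vanishes on $\Pi$, that is, $\ddot h\in T_h\cH$. This holds for all arcs through a general point, so $\cH$ is linear and $\Pi$ is constant. Then $C\subseteq\Pi\cap X$ is constant too, and every hyperplane through $\Pi$ is tangent to $X$ along $C$. This contradicts (G3). Hence $C$ is a smooth plane curve.

Hyperplane sections are connected, so it remains to exclude $R=0$. In that case $\cO_X(1)=\cO_X(2C)$. A line bundle has only finitely many square roots, so $\cH$ consists of squares of elements of $S=H^0(X,\cO_X(C))$. In particular, $\dim S\geq\dim\cH=N-2\geq2$.

If $\dim S=2$, then $N=4$ and $V$ contains all products of two elements of $S$. This gives three independent forms vanishing to second order at a base point of $S$, which exists since $C^2>0$. But only two independent forms vanish on a tangent plane.

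So $\dim S\geq3$, and there are $u_1,u_2\in S$ that are independent on $C$. Then $u_1^2,u_1u_2,u_2^2$ is a basis of $H^0(C,\cO_C(1))$. Hence $C$ is a conic and $C^2=1$. Together with the equation of $C$, the sections $u_1,u_2$ define a finite map $X\to\PP^2$ of degree $1$. Thus $X$ is the Veronese surface, which we have excluded.
\end{proof}

\subsection{A commutation relation}
The branch divisor of a net containing $h$ has a line of multiplicity $k$. The $k$ nearby branches of a general branch curve need not meet each other, but a point of $C\cap R$ forces their meridians to commute.

\begin{lemma}\label{lem:comm}
For general $(h,s)\in\cH\times V$, the map $\varphi=(s,h)$ has $k$ double zeros and no other multiple zeros, and its local group is abelian. In particular, $\varphi$ is good.
\end{lemma}

\begin{proof}
Translations of $\A^2$ play no role, so we treat $f_0=(y,z)=(s,h)$ as a projection. Over all but finitely many points of the line $z=0$, its fibre consists of $k$ folds on $C$ and simple points on $R$. The local group at such a point is generated by $k$ meridians, one for each fold, and these map to disjoint transpositions. Whether the meridian of a given fold is central in the local group does not change as the fold moves along $C$. Since $C$ is irreducible, it suffices to find one fold whose meridian is central.

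Choose $x_1\in C\cap R$ and translate so that $y(x_1)=0$. Then $y=0$ is a general hyperplane section through $x_1$. Hence $f_0^{-1}(0,0)$ consists of $x_1$, folds $x_2,\ldots,x_k\in C$, and simple points. There are local coordinates $(u,y)$ at $x_1$ such that
\[z=u^2r(u,y),\qquad r(0,0)=0,\qquad r(0,y)\not\equiv0.\]
Let $\psi\in V$ be general subject to $\psi(x_1)=0$. Then $\psi_u(x_1)\ne0$, and the numbers $c_j=\psi(x_j)$ are distinct. We scale $\psi$ and choose $\varrho$ so that $2<|c_j|<\varrho-1$ for $j\geq2$. Let $\eta>0$ be small, let $\varepsilon\ne0$ be much smaller, and consider the general projection $f_\varepsilon=(y,z+\varepsilon\psi)$. In the target we use the coordinate $y$ and the second coordinate divided by $\varepsilon$, which we call $w$.

In the bidisc $|y|\leq\eta$, $|w|\leq\varrho$, the branch curve is $B_1\cup\cdots\cup B_k$, where $B_j$ comes from a neighbourhood of $x_j$. For $j\geq2$, the curve $B_j$ is the graph of a function of $y$ that is close to $c_j$. Next consider $B_1$ over the circle $|y|=\eta$. As $R$ is reduced, $u=0$ is the only critical point of $z(\cdot,y)$ near $x_1$ with critical value $0$, and it is non-degenerate. All other critical points give $|w|>\varrho$. So over this circle $B_1$ is a single loop close to $w=0$, and the corresponding ramification points satisfy
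\begin{equation}\label{eq:wind}
u=-\frac{\varepsilon\,\psi_u(0,y)}{2\,r(0,y)}+O(\varepsilon^2).
\end{equation}
We add to $w$ an interpolating polynomial in $w$ with small coefficients that are holomorphic in $y$. In this way we may assume that $B_j=\{w=c_j\}$ for $j\geq2$. After a slight rescaling we may also assume that $w|_{B_1}$ has no critical values on $|w|=1$.

Take $(\eta,1)$ as base point, and let $\Phi\leq W$ be generated by the meridians in the disc $|y|\leq\eta$, $w=1$. On the disc $y=\eta$, let $a_1$ be the class of the circle $|w|=1$, and let $a_2,\ldots,a_k$ be standard meridians of $c_2,\ldots,c_k$ in the annulus $1\leq|w|\leq\varrho$. These $k$ elements generate the local group of $f_0$ at $(y,z)=(\eta,0)$.

The curve $B_1$ is finite over the annulus and avoids the section $y=\eta$. Hence $a_1$ normalises $\Phi$. Since the branch curve has only nodes and cusps, $B_j$ meets $B_1$ transversally for $j\geq2$. So the complement of the branch curve is a product near $w=c_j$, and $a_j$ centralises $\Phi$. We are done once we show that $a_1\in\Phi$.

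Let $Q$ be the bidisc $|y|\leq\eta$, $|w|\leq1$. A strictly convex function has no local maximum on a complex curve, so by Morse theory \cite{GM} the group $\pi_1(Q\setminus B_1)$ is generated by loops in $\partial Q$. The part of $\partial Q\setminus B_1$ with $|y|=\eta$ retracts onto the torus $|y|=\eta$, $|w|=1$. The remaining part fibres over the circle $|w|=1$. Hence the image of $\pi_1(Q\setminus B_1)$ in $W$ is $\langle\Phi,a_1\rangle$, in which $\Phi$ is normal.

Let $B'$ be the irreducible component of $B_1\cap Q$ that contains the loop over $|y|=\eta$. If $B'$ avoided $|w|=1$, then it would have degree $1$ over the disc $|y|\leq\eta$. The ramification curve would then contain the graph of a holomorphic function $u(y)$ with boundary values \eqref{eq:wind}. This is impossible, because $r(0,0)=0$ makes the winding number of these values negative. So $B'$ meets $|w|=1$, and hence the disc $w=1$. Thus $a_1$ is conjugate in $\langle\Phi,a_1\rangle$ to an element of $\Phi$, which gives $a_1\in\Phi$.
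\end{proof}

\begin{proposition}\label{prop:ext}
The following hold.
\begin{enumerate}[\rm a)]
\item All points of $T$ outside an algebraic subset of codimension at least $3$ are good.
\item The groups $W$ extend to a local system on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Let $Z$ be a component of $\Sigma$ of codimension $2$. If $Z$ dominates $\cL$, then its general point is a node or cusp of a general branch curve. The local group is then a quotient of $\Sym_2\times\Sym_2$ or $\Sym_3$, and it maps onto that subgroup of $\Sym_n$. Otherwise Lemmas \ref{lem:comp} and \ref{lem:comm} apply.

b) Let $f_0$ be a general point of a hypersurface contained in $\cL\setminus\cL_0$. We have to show that a small loop of projections near $f_0$ acts trivially on $W$. Choose a general line $\lambda\subseteq\A^2$ and a base point on it. If $p\in\lambda\cap B_{f_0}$, then $(f_0,p)$ either lies in $\Delta$ or is a general point of a component as in Lemma \ref{lem:comp}. In both cases the ramification points over $p$ are folds, and the local group is abelian.

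For $f$ near $f_0$, each of these folds contributes one point to $\lambda\cap B_f$, and this point depends holomorphically on $f$. A general small loop therefore moves the points near each $p$ by a pure braid. Such a braid conjugates each of their meridians by an element of the local group at $p$, and so it fixes them. By (G1), these meridians together generate $W$.
\end{proof}

\section{Relating $\pi_1(\Xga)$ with $\tilde K(G,n)$}\label{sec:relate}

\noindent
We keep the assumptions of Section \ref{sec:vary} until Theorem \ref{thm:main}. Join a base point of $\Xa$ by paths to the $n$ zeros of a base point of $U$. Following the zeros along loops then defines homomorphisms
\[\Theta\colon\pi_1(U)\to G\wr\Sym_n\quad\text{and}\quad\Theta\colon W\to G\wr\Sym_n,\]
and meridians map to reflections. By Proposition \ref{prop:ext}b), the group $\pi_1(U)$ acts on $W$, and $\Theta({}^\gamma w)={}^{\Theta(\gamma)}\Theta(w)$.

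For a line $\ell\subseteq\PP^N$ let $V_\ell\subseteq V$ consist of the forms vanishing on $\ell$. Let $P$ be the threefold of pairs $(x,\ell)$ where $x\in\Xa$ and $\ell$ is tangent to $X$ at $x$. The spaces $V_\ell^2$ form a vector bundle $\tilde\Delta$ over $P$, of dimension $\dim T-1$, and $\Delta$ is identified with a dense open subset of $\tilde\Delta$. In particular, $\Delta$ is connected, and taking the double zero defines a surjection $\pi_1(\Delta)\to G$.

Let $U_\Delta$ be the intersection of $U$ with a thin tubular neighbourhood of $\Delta$, and take the base point in $U_\Delta$. At each point of $U_\Delta$ the small meridian around $\Delta$ defines an element $a\in\cM$, and parallel transport in $U_\Delta$ preserves it. We number the two nearby zeros by $1$ and $2$, and we choose the paths so that $\Theta(a)=(1\,2)$.

\subsection{Secant lines}
Let $X_2$ be the complement of the diagonal in $\Xa\times\Xa$, so that $\pi_1(X_2)=G^2$. Let $U_2$ be the covering of $U$ that consists of the triples $(\varphi,x,y)$ with $x\ne y$ zeros of $\varphi$. The map
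\[q\colon U_2\to X_2,\quad(\varphi,x,y)\mapsto(x,y),\]
exhibits $U_2$ as an open subset of a vector bundle. Its fibre over $(x,y)$ is $V_\ell^2\cap U$, where $\ell$ is the line through $x$ and $y$. We identify $\pi_1(U_2)$ with the subgroup of $\pi_1(U)$ that fixes the zeros $1$ and $2$; then $q_*$ is given by the first two components of $\Theta$. Let $\Psi\unlhd\pi_1(U_2)$ be the image of the fundamental group of a general fibre of $q$.

\begin{lemma}\label{lem:sec}
The map $q_*\colon\pi_1(U_2)\to G^2$ is surjective. Its kernel is generated by $\Psi$ and by elements that act trivially on $W$.
\end{lemma}

\begin{proof}
By (G2) we have $\pi_1(U_2)/\Psi=\pi_1(O)$, where $O=q(U_2)$ is dense and open in $X_2$. By Bertini's theorem, $(x,y)$ lies in $O$ unless $\ell$ is contained in $X$, is tangent to $X$ somewhere, or meets $X_\infty$. Consider the pairs with $\ell\not\subseteq X$. By (G4), those with $\ell$ tangent form a set of dimension at most $2$. Also by (G4), the collinear triples on such lines form a set of dimension at most $3$. Since $s_0$ is general, those whose third point lies on $X_\infty$ form a set of dimension at most $2$. So if $X$ contains only finitely many lines, then $\pi_1(O)=G^2$.

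Otherwise $X$ is a scroll. As it is neither a plane nor a quadric, all but finitely many of its lines are fibres of a smooth map $\rho$ to a curve. The only divisor in $X_2\setminus O$ is then $D=\{\rho(x)=\rho(y)\}$, and its meridian normally generates the kernel of $\pi_1(O)\to G^2$. On the double cover of a disc transversal to $\Delta$ at a general point, the two nearby zeros are $x\pm\tau v+O(\tau^2)$, where $v$ is a general tangent vector. Thus the square of a meridian of $\Delta$ maps to a meridian of $D$. This square acts trivially on $W$.
\end{proof}

\subsection{Tangent lines}
We now let the secant line become tangent.

\begin{lemma}\label{lem:tan}
The group $\Psi$ fixes $a$.
\end{lemma}

\begin{proof}
Let $(x,\ell_0)\in P$ be general, and let $\Lambda_0$ be a general affine line in $V_{\ell_0}^2$. Over $T$, the map $\tilde\Delta\to V^2$ has finite fibres away from the locus where $\varphi|_X$ has zero differential at the marked point. That locus has codimension $2$. It follows that $\Lambda_0\setminus\Delta$ is finite and that the direction vector of $\Lambda_0$ lies in $\Delta$. By Proposition \ref{prop:ext}a), it also follows that every point of $\Lambda_0\cap T$ is good.

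We next describe the points of $\Lambda_0\setminus T$. By (G4), the line $\ell_0$ misses $X_\infty$. The tuples $(x,\ell_0,z,s_0,\varphi)$ with $z\in X\setminus\ell_0$, $s_0(z)=0$, $\varphi\in V_{\ell_0}^2$, and $\varphi(z)=0$ form an irreducible variety. Choosing $\varphi$ first and $s_0$ last, we see that at a general point of this variety $\varphi$ has exactly $n-1$ zeros on $X$, and $s_0$ vanishes only at the simple zero $z$. So this describes every $\varphi\in\Lambda_0\setminus T$. Since $z\notin\ell_0$, this zero depends submersively on $\varphi\in V_{\ell_0}^2$. Hence it crosses $X_\infty$ transversally as $\varphi$ moves along $\Lambda_0$.

Choose a general arc $(x_t,y_t,\Lambda_t)$ such that $x_t$ and $y_t$ tend to $x$, their secant line $\ell_t$ tends to $\ell_0$, and the affine line $\Lambda_t\subseteq V_{\ell_t}^2$ tends to $\Lambda_0$ as $t\to0$. For small $t\ne0$, the loops in $\Lambda_t\cap U$ generate $\Psi$ by (G1). A point of $\Lambda_t$ near $\Lambda_0\cap\Delta$ lies in $U_\Delta$, because its two zeros near $x$ are $x_t\ne y_t$. After scaling, the same argument applies near the point at infinity of $\Lambda_t$. So $\Lambda_t\setminus U$ is contained in small discs around the finitely many points $\varphi\in\Lambda_0\setminus\Delta$. The boundaries of these discs, and suitable paths joining them, lie in $U_\Delta$. It therefore suffices to show that the loops in each disc fix $a$.

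If $\varphi\notin T$, then the disc contains exactly one point outside $U$, by the transversality above. Its loops are thus powers of the boundary circle, which fixes $a$.

If $\varphi\in T$, then $\varphi$ is good. By (G1), a loop in the disc is homotopic in $\Omega\cap U$ to a loop with constant $f$. Hence it acts on $W$ as conjugation by an element $w$ of the local group. The permutation of $w$ fixes $x_t$ and $y_t$. The element $a$ also lies in the local group, and its permutation is the transposition of $x_t$ and $y_t$. As the local group embeds in $\Sym_n$, the elements $w$ and $a$ commute.
\end{proof}

\subsection{An isomorphism}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X\subseteq\PP^N$ be a smooth irreducible surface of degree $n\geq3$ with $(X,\cO_X(1))\not\cong(\PP^2,\cO(2))$. For a general projection, and with $G=\pi_1(\Xa)$, the following hold.
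\begin{enumerate}[\rm a)]
\item The map $\Theta\colon\cM\to\cR(G,n)$ is bijective.
\item We have $W\cong\tilde K(G,n)\rtimes\Sym_n$ and $\pi_1(\Xga)\cong\tilde K(G,n)$.
\item Liedtke's group $C^{\rm aff}$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X$ spans $\PP^N$.

a) If $N=3$, then $G=1$, and Moishezon \cite{Moi} proved that $\pi_1(\A^2\setminus B)$ is the braid group on $n$ strings, with half-twists as meridians. So $W=\Sym_n$, and the claim holds. Now let $N\geq4$.

By Lemma \ref{lem:sec}, the $\pi_1(U_2)$-orbit of $a$ maps onto the set of reflections over $(1\,2)$. Since $W\to\Sym_n$ is surjective, $\Theta(\cM)=\cR(G,n)$.

For injectivity it suffices to show that if $\Theta(w)$ commutes with $(1\,2)$ for some $w\in W$, then $w$ commutes with $a$. Replacing $w$ by $wa$ if necessary, we can represent it by a loop $\gamma\in\pi_1(U_2)$ with constant $f$ and $q_*\gamma=(g,g)$ for some $g\in G$. Choose a loop in $\Delta$ that maps to $g$, push it into $U_\Delta$, and append a meridian of $\Delta$ if it exchanges the zeros $1$ and $2$. The resulting $\gamma'\in\pi_1(U_2)$ fixes $a$ and satisfies $q_*\gamma'=(g,g)$. By Lemmas \ref{lem:sec} and \ref{lem:tan}, the kernel of $q_*$ fixes $a$. Hence $waw^{-1}={}^\gamma a={}^{\gamma'}a=a$.

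b) By a), sending $t_r$ to the unique meridian over $r$ defines an epimorphism $E(G,n)\to W$. By (G1), the group $W$ is generated by meridians $a_i$ subject to $a_i^2=1$ and to relations of the form $wa_iw^{-1}=a_j$. Any such relation among the reflections $\Theta(a_i)$ also holds among the elements $t_{\Theta(a_i)}$. Thus $a_i\mapsto t_{\Theta(a_i)}$ defines an inverse. Both maps are compatible with the projections to $\Sym_n$, so Proposition \ref{prop:pres}b) proves the claim.

c) The group $C^{\rm aff}$ is normally generated by the commutators of meridians with disjoint transpositions, and by the braid relators of meridians whose transpositions share one letter. For meridians $a',a''$ of the first kind, $a'a''a'$ and $a''$ have the same image under $\Theta$. For those of the second kind, the same holds for $a'a''a'$ and $a''a'a''$. Now apply a).
\end{proof}

\section{Some consequences}\label{sec:cons}

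\noindent
Let $X$ be as in Theorem \ref{thm:main}, and put $\pi=\pi_1(X)$. The surface $\Xa$ is the general hyperplane section $s_0=1$ of the punctured affine cone over $X$. By the Lefschetz theorem \cite{GM}, the group $G$ is therefore the fundamental group of the circle bundle of $\cO_X(1)$. The class $\kappa$ of a fibre is central, and $\pi=G/\langle\kappa\rangle$.

Let $Y\subseteq\Xa$ be the preimage of a general line $\lambda\subseteq\A^2$. It is a curve with $n$ punctures, whose free fundamental group
\[F=\Big\langle\alpha_i,\beta_i,\kappa_1,\ldots,\kappa_n\ \Big|\ \prod\nolimits_i[\alpha_i,\beta_i]=\kappa_1\cdots\kappa_n\Big\rangle\]
maps onto $G$. We orient $\kappa$ so that it is the image of each $\kappa_j$. The image of $\prod_i\alpha_i\wedge\beta_i$ in $\pi\wedge\pi$ is the class $\zeta\in H_2(\pi,\Z)$ of a hyperplane section of $X$. We identify $\tilde K(G,n)$ with the group $E_0$ of Section \ref{sec:explicit}.

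\begin{theorem}\label{thm:proj}
Let $\xi\in G\wedge G$ be any preimage of $\zeta$. Then $\delta=c(\xi)\,x_n(\kappa^{-1})\cdots x_2(\kappa^{-1})$ is central in $\tilde K(G,n)$, and
\[\pi_1(\Xg)\cong\tilde K(G,n)/\langle\delta\rangle.\]
\end{theorem}

\begin{proof}
The group $\pi_1(\Xg)$ is the quotient of $\pi_1(\Xga)$ by the class of a large circle in $\lambda$, and this class is central. The map $\pi_1(\lambda\setminus B)\to W=E(G,n)$ factors through $E(F,n)$, by the monodromy of $Y\to\lambda$. By Proposition \ref{prop:pres}b), the group $E(F,n)$ embeds in $F\wr\Sym_n$. There the large circle is conjugate to
\[(\kappa_1,\ldots,\kappa_n)=c\Big(\prod\nolimits_i\alpha_i\wedge\beta_i\Big)\,x_n(\kappa_n^{-1})\cdots x_2(\kappa_2^{-1}).\]
The wreath product acts on $\tilde K(G,n)$ by automorphisms, so the claim holds for one choice of $\xi$.

For $g\in G$, the element $g_{[2]}$ fixes $c(\xi)$ and each $x_j(\kappa^{-1})$ with $j\geq3$. Since $\kappa$ is central, it acts on $x_2(\kappa^{-1})$ as $g_{[1]}^{-1}$ does. By \eqref{eq:c}, it therefore multiplies $\delta$ by the central element $c(g^{-1}\wedge\kappa^{-1})$. By Section \ref{sec:wedge}, all choices of $\xi$ arise in this way.
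\end{proof}

Liedtke \cite{Lie10} obtained the formulas in b) and c) below for a quotient of $\pi_1(\Xg)$ and sufficiently ample embeddings.

\begin{corollary}\label{cor:main}
Let $X$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[\rm a)]
\item The groups $\pi_1(\Xga)$ and $\pi_1(\Xg)$ depend only on the oriented homotopy type of $X$ together with the class $c_1(\cO_X(1))$.
\item If $X$ is simply connected and $c_1(\cO_X(1))$ has divisibility $d$, then $\pi_1(\Xg)\cong(\Z/d)^{n-2}$.
\item We have $b_1(\Xg)=(n-1)\,b_1(X)$.
\item The group $\pi_1(\Xg)$ is finite, nilpotent, or solvable if and only if $\pi$ has the same property.
\end{enumerate}
\end{corollary}

\begin{proof}
a) These data determine $n$, $G$, $\kappa$, and $\zeta$.

b) The homotopy sequence of the circle bundle gives $G=\langle\kappa\rangle\cong\Z/d$, and so $G\wedge G=1$. By Proposition \ref{prop:pres}a), we have $\tilde K(G,n)\cong G^{n-1}$, with $\delta=(\kappa,\ldots,\kappa)$.

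c) By Proposition \ref{prop:pres}a), the abelianisation of $\tilde K(G,n)$ is $(G/G')^{n-1}$. Since $\kappa^n\in G'$, neither $\kappa$ nor $\delta$ affects the rank.

d) The group $\pi_1(\Xg)$ maps onto $\pi$. Conversely, nilpotency and solvability pass from $\pi$ to $G$, to $K(G,n)$, and to its central extension $\tilde K(G,n)$. If $\pi$ is finite, then $G'$ is finite by Schur's theorem. Since $\kappa^n\in G'$, the groups $G$, $H_2(G,\Z)$, and $\tilde K(G,n)$ are then finite.
\end{proof}

\begin{example}
If $X$ contains a line, then $\kappa=1$, and $\pi_1(\Xg)$ is a central extension of $K(\pi,n)$ with kernel $H_2(\pi,\Z)/\langle\zeta\rangle$. For a scroll this kernel is trivial, so $\pi_1(\Xg)\cong K(\pi,n)$; for an elliptic scroll we obtain $\Z^{2n-2}$. By Corollary \ref{cor:main}b), the Galois closure is simply connected for every smooth complete intersection, every primitively embedded K3 surface, and every simply connected surface of square-free degree.
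\end{example}

In higher dimensions there are no exceptions.

\begin{corollary}
Let $X\subseteq\PP^N$ be a smooth irreducible variety of dimension $m\geq3$ and degree $n\geq3$. For a general projection $X\to\PP^m$, the smooth locus of $\Xga$ has fundamental group $\tilde K(\pi_1(\Xa),n)$.
\end{corollary}

\begin{proof}
This group is again the kernel of $W\to\Sym_n$. By the Lefschetz theorem \cite{GM}, neither $W$ nor $\pi_1(\Xa)$ changes when we restrict to a general plane in $\PP^m$. The Veronese surface is not a hyperplane section of a smooth threefold: by the Lefschetz theorem and adjunction, that threefold would be Fano of index $5$, which is impossible. So Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
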